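\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\pO{\partial\Omega}
\def\Ah{\widehat{A}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{$L^p$ Boundary Value Problems in Perforated Lipschitz Domains\\ with Arbitrary Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove nontangential-maximal-function estimates for the Dirichlet, regularity, and Neumann problems in Lipschitz domains with periodic inclusions. The estimates hold in the sharp ranges of $p$, uniformly in the period and in the contrast $0\le\delta\le\infty$. This solves two problems posed by Z.~Shen. We also show that the estimates fail for every finite $p$ if the inclusions may meet the boundary, and we prove large-scale versions that hold for every position of the inclusions, with constants independent of the conductivity inside them.

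\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J25.
\end{abstract}

\section{Introduction}

We study boundary value problems with $L^p$ data for periodic media in which a connected matrix surrounds inclusions of very different conductivity. Let $\{F_k\}$ be a $\mathbb Z^d$-periodic family of bounded Lipschitz domains in $\R^d$, $d\ge2$, with connected boundaries and with $\inf_{k\ne l}\dist(F_k,F_l)>0$. Put $F=\cup_kF_k$ and $\omega=\R^d\setminus\overline F$. Let $A$ be a real 1-periodic matrix such that
\begin{equation}\label{ell}
\mu|\xi|^2\le A\xi\cdot\xi\quad\text{for }\xi\in\R^d,\qquad |A|\le\mu^{-1},
\end{equation}
and let $A_\delta=A$ in $\omega$ and $A_\delta=\delta^2A$ in $F$. In a bounded Lipschitz domain $\Omega$, with $a(x)=A_\delta(x/\e)$ and $0<\e\le1$, consider
\begin{align}
\dv(a\nabla u)&=0\ \text{ in }\Omega, & u&=f\ \text{ on }\pO,\label{DP}\\
\dv(a\nabla u)&=0\ \text{ in }\Omega, & n\cdot a\nabla u&=g\ \text{ on }\pO.\label{NP}
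\end{align}
Throughout, $f$ is Lipschitz, $g$ is bounded with mean zero, and $u\in H^1(\Omega)$ is a weak solution. We write $\|\cdot\|_p$ for the norm in $L^p(\pO)$, $d(x)=\dist(x,\pO)$, $\Sigma_t=\{x\in\Omega:d(x)<t\}$, and
\[
N(v)(x)=\sup\Big\{\Big(\fint_{B(y,d(y)/4)}|v|^2\Big)^{1/2}:\ y\in\Omega,\ |y-x|<C_0d(y)\Big\},\qquad x\in\pO,
\]
where $C_0$ is large. The truncated functions $N_{\ge h}$ and $N_{<h}$ are defined by adding the restriction $d(y)\ge h$ or $d(y)<h$.

For $\delta=1$ and symmetric, H\"older continuous $A$, Kenig and Shen \cite{KS} obtained estimates of $N(u)$ and $N(\nabla u)$, uniform in $\e$, in the sharp ranges of $p$; the Dirichlet case is due to Dahlberg. Shen and Zhuge \cite{SZ} recently proved large-scale versions for symmetric measurable $A$, again with $\delta=1$. For high contrast, uniform Lipschitz estimates are known in the interior and in smoother domains; see \cite{Yeh,Russell,Shen21,FJ}. The closest result to ours is that of Shen \cite{Shen23}. Assuming that $A$ is symmetric,
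\begin{equation}\label{hol}
|A(x)-A(y)|\le M|x-y|^\lambda\quad\text{for }x,y\in\omega,
\end{equation}
and that for some $\kappa\in(0,1)$,
\begin{equation}\label{sep}
\dist(\pO,\e F)\ge\kappa\e,
\end{equation}
he proved estimates uniform in $\e$ and in $0\le\delta\le1$, with $p=2$ for the regularity and Neumann problems and $2-\gamma<p\le\infty$ for the Dirichlet problem. He asked about the range $1<p<2$ and about the stiff case $1<\delta\le\infty$. Our first theorem answers both questions.

The endpoints have their usual meaning. If $\delta=0$, then $u$ solves the equation in $\Omega\cap\e\omega$ with zero conormal derivative on the holes, and is extended to each hole as a solution of $\dv(A(x/\e)\nabla u)=0$. If $\delta=\infty$, then $u$ and the test functions are constant on each inclusion.

\begin{thm}\label{T1}
Let $A$ be symmetric and 1-periodic and satisfy \eqref{ell} and \eqref{hol}. Let $\Omega$ be a bounded Lipschitz domain satisfying \eqref{sep}. There is $\gamma\in(0,1)$ such that for $0<\e\le1$ and $0\le\delta\le\infty$, the solutions of \eqref{DP} satisfy
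\begin{align}
\|N(u)\|_p&\le C\|f\|_p, && 2-\gamma<p\le\infty,\label{D}\\
\|N(\nabla u)\|_p&\le C\|f\|_{W^{1,p}(\pO)}, && 1<p<2+\gamma,\label{R}
\end{align}
and the solutions of \eqref{NP} satisfy
\begin{equation}\label{N}
\|N(\nabla u)\|_p\le C\|g\|_p,\qquad 1<p<2+\gamma.
\end{equation}
If $\Omega$ is $C^1$, all three estimates hold for $1<p<\infty$. The constants $\gamma$ and $C$ are independent of $\e$ and $\delta$.
\end{thm}

For finite $p$ these estimates extend to general data by density. In the class of Lipschitz domains the ranges are sharp already for the Laplacian \cite{DK,Kenig}.

Condition \eqref{sep} ties the shape of $\Omega$ to the lattice, and one would like to remove it. This is impossible.

\begin{thm}\label{T2}
Let $A=I$ and $\e=1$, and let the $F_k$ be the balls of radius $1/4$ centered at the points of $\mathbb Z^d$. For each of \eqref{D}, \eqref{R}, \eqref{N} there is a bounded smooth domain in which, for every $1\le p<\infty$, the estimate fails to hold uniformly in $\delta\in(0,1]$.
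\end{thm}

The next three theorems show that the failure is confined to the scale $\e$. They allow much more general coefficients. Put $|\xi|_a=(a\xi\cdot\xi)^{1/2}$. We call a bounded measurable matrix $a$ \emph{admissible relative to a set} $E$ if it satisfies \eqref{ell} outside $E$, and if everywhere
\begin{equation}\label{sector}
a\xi\cdot\xi\ge c_a|\xi|^2\ \text{ for some }c_a>0,\qquad |a\xi\cdot\xi'|\le\mu^{-2}|\xi|_a|\xi'|_a .
\end{equation}
The second condition is automatic for symmetric matrices. \emph{Neither $c_a$ nor $\|a\|_\infty$ will enter any estimate.} From now on we assume only the following.
\begin{itemize}
\item[(H)] $A$ is 1-periodic and admissible relative to $F$. The matrix $a$ is admissible in $\Omega$ relative to $\e F$, and $a(x)=A(x/\e)$ when $d(x)\ge L\e$, for a fixed $L\ge 1$.
\end{itemize}
Thus the inclusions may be soft, stiff, coated or strongly anisotropic, and $\pO$ may cut them in any way. The matrices $A_\delta$, $0<\delta<\infty$, are included. We will sometimes use a weak form of \eqref{sep}:
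\begin{itemize}
\item[(S)] $a$ satisfies \eqref{ell} in $\Omega\cap\e F_k$ whenever $\dist(\e F_k,\pO)<\kappa\e$.
\end{itemize}
Let $\Ah$ be the homogenized matrix of $A$, and let $u_0$ solve \eqref{DP} or \eqref{NP} with $\Ah$ in place of $a$. With $\Delta(x,r)=B(x,r)\cap\pO$, define
\[
f^*_\e(x)=\sup_{\Delta(x,\e)}|f|,\qquad f^\#_\e(x)=\e^{-1}\osc_{\Delta(x,\e)}f .
\]

\begin{thm}\label{T3}
Assume {\rm(H)}. Let $1<p\le\infty$, and suppose that $\|N(u_0)\|_p\le C_p\|f\|_p$ for all $f$. Then the solutions of \eqref{DP} satisfy
\[
\|N(u)\|_p\le C\|f_\e^*\|_p,
\]
where $C$ depends only on $d$, $\mu$, $\omega$, $L$, $p$, $C_p$, and the Lipschitz character and diameter of $\Omega$.
\end{thm}

\begin{thm}\label{T4}
Assume {\rm(H)}. There is $K>0$ such that for $1\le p\le\infty$, the solutions of \eqref{DP} satisfy
\begin{equation}\label{RL}
\|N_{\ge K\e}(|\nabla u|_a)\|_p\le C\big\{\|N(\nabla u_0)\|_p+\|\nabla_{\tan}f\|_p+\|f_\e^\#\|_p\big\}.
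\end{equation}
The last term may be omitted if $|a|\le\mu^{-1}$ in $\Sigma_{\kappa\e}$, or if $p>d-1$.
\end{thm}

\begin{thm}\label{T5}
Assume {\rm(H)} and that $\Ah$ is symmetric. There is $K>0$ such that for $1\le p\le\infty$, the solutions of \eqref{NP} satisfy
\begin{equation}\label{NL}
\|N_{\ge K\e}(|\nabla u|_a)\|_p\le C\big\{\|N(\nabla u_0)\|_p+\|g\|_p\big\}.
\end{equation}
\end{thm}

In Theorems \ref{T4} and \ref{T5}, $K$ and $C$ depend only on $d$, $\mu$, $\omega$, $L$, $\kappa$, $p$, and the Lipschitz character and diameter of $\Omega$. Under (S), $K$ may be any positive number, and $C$ then depends on $K$.

\begin{remark}
The ellipticity constants of $\Ah$ depend only on $d$, $\mu$, $\omega$ (Lemma \ref{L-cor}). Hence the hypothesis of Theorem \ref{T3} holds for $2-\gamma<p\le\infty$, and $\|N(\nabla u_0)\|_p$ is bounded by $C\|f\|_{W^{1,p}(\pO)}$ or $C\|g\|_p$ for $1<p<2+\gamma$. In $C^1$ domains all $1<p<\infty$ are allowed. Since \eqref{RL} and \eqref{NL} compare individual solutions, they also transfer any better estimate available for $u_0$, including estimates with $p=1$ or $p=\infty$. For $1<p<d-1$ the term $f^\#_\e$ cannot be omitted in general (Remark \ref{R-osc}).
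\end{remark}

\begin{remark}
Suppose that the inclusions within distance $\kappa\e$ of $\pO$ are filled with the matrix material, as in \cite{FJ}, and that $A$ is H\"older continuous in $\R^d$. Then (S) holds, and the proof of Theorem \ref{T1} applies to every bounded Lipschitz domain.
\end{remark}

Here is an outline of the proofs. The central result, Theorem \ref{T-layer}, bounds the influence of a source at distance $s$ from $\pO$ on the gradient at distance $t$, in $L^p$ along the boundary, for \emph{every} $1\le p\le\infty$. Its proof follows the atomic estimates of \cite{DK,KP}. It needs a boundary H\"older estimate and a Rellich estimate in which a small power may be lost. We obtain the first by Moser's method \cite{Moser}, using cut-off functions that are constant on the inclusions; see \cite{AADKM} for a different De Giorgi--Nash--Moser theory without uniform ellipticity. The second follows from a compactness argument in the spirit of \cite{AL}. We then apply Theorem \ref{T-layer} to the error of a two-scale expansion, chosen to be an exact solution inside each inclusion. The use of such expansions for boundary layer estimates comes from \cite{Shen17,Shen23}, and the formulation with $f_\e^*$ and a truncated maximal function comes from \cite{SZ}.

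We rely on the maximum principle and on the boundedness of the inclusions. Systems and unbounded inclusions are not treated here.

\section{Preliminaries}\label{S2}

Let $D(x,r)=B(x,r)\cap\Omega$. From Section \ref{S3} on we rescale so that $\e=1$; the constants do not depend on the size of the rescaled domain. We put $r_0=c\diam\Omega$, with $c$ so small that $\pO$ is a Lipschitz graph in balls of radius a large fixed multiple of $r_0$. In Sections \ref{S3}--\ref{S7} we assume, unless we say otherwise, that the original $\e$ is at most a small constant $\e_0$, so that $r_0$ exceeds the fixed radii that occur.

\subsection{Extension operators and cut-off functions}

A \emph{regular family} is a collection $\{F_k\}$ of translates of finitely many bounded Lipschitz domains with connected boundaries, whose mutual distances are bounded below. Periodicity is not required. We use the notation $F$, $\omega$ for any such family.

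Choose disjoint neighborhoods $\widetilde F_k$ of $\overline{F_k}$, within distance $\kappa/2$ of $F_k$, so that the collars $\widetilde F_k\setminus\overline{F_k}$ are connected Lipschitz domains and are translates of finitely many. Fix $\ell\ge\max(d,L)$ with $\diam\widetilde F_k\le\ell$. Let $Pv$ be obtained from $v$ by harmonic replacement in each $F_k$. The trace and Poincar\'e inequalities in the collar give
\begin{equation}\label{ext}
\|\nabla Pv\|_{L^2(F_k)}\le C\|\nabla v\|_{L^2(\widetilde F_k\setminus F_k)}.
\end{equation}
For $r\ge10\ell$ we have $|\omega\cap B_r|\ge cr^d$. The usual inequalities for $Pv$ give
\begin{align}
\inf_{q\in\R}\|v-q\|_{L^2(\omega\cap B_{2r})}&\le Cr\|\nabla v\|_{L^2(\omega\cap B_{3r})},\label{poin}\\
\Big(r^{-d}\int_\omega|v|^{2^*}\Big)^{1/2^*}&\le Cr\Big(r^{-d}\int_\omega|\nabla v|^2\Big)^{1/2}\quad\text{if }\operatorname{supp}v\subset B_{2r},\label{sob}
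\end{align}
for a fixed exponent $2^*>2$. Take $z_k\in F_k$ and $\zeta_k\in C_0^\infty(\widetilde F_k;[0,1])$ with $\zeta_k=1$ on $F_k$, and set
\[
\pi(x)=x+\sum_k\zeta_k(x)(z_k-x).
\]
Then $\pi$ is smooth, $|\nabla\pi|\le C$, $|\pi(x)-x|\le\ell$, and $\pi$ is constant on each $\overline{F_k}$. For a periodic family all choices are made periodically, so that $\pi(x)-x$ is periodic.

\begin{lemma}\label{L-cover}
Let $\{K_j\}$ be compact sets with diameters at most $R$ and mutual distances at least $\rho>0$. Their union is covered by a regular family for which the constants above may be taken to depend only on $d$, $R$, $\rho$.
\end{lemma}

\begin{proof}
Let $Q_j$ be the union of those closed cubes of a fixed grid, of diameter $\rho/10$, that meet $K_j$. Up to translation there are finitely many possible sets $Q_j$. For each of them fix a smooth open neighborhood within distance $\rho/10$. This gives smooth sets $O_j\supset K_j$ at mutual distances at least $\rho/2$. The components of the sets $\partial O_j$ are compact connected hypersurfaces of finitely many shapes, at mutual distances at least $c>0$. Each bounds a bounded domain, by the Jordan--Brouwer theorem, and two such domains are either nested or at distance at least $c$. The maximal ones form the required family.
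\end{proof}

\subsection{Known estimates for regular coefficients}

Let $B$ be symmetric and H\"older continuous and satisfy \eqref{ell} in a bounded Lipschitz domain $Z$. There is $\gamma>0$ such that weak solutions of $\dv(B\nabla v)=0$ in $Z$ satisfy
\begin{equation}\label{known}
\begin{aligned}
\|N(v)\|_{L^p(\partial Z)}&\le C\|v\|_{L^p(\partial Z)}, &&2-\gamma<p\le\infty,\\
\|N(\nabla v)\|_{L^p(\partial Z)}&\le C\min\big\{\|v\|_{W^{1,p}(\partial Z)},\ \|n\cdot B\nabla v\|_{L^p(\partial Z)}\big\}, &&1<p<2+\gamma.
\end{aligned}
\end{equation}
The constants depend on $B$ only through $\mu$ and its H\"older norm, and on $Z$ only through its Lipschitz character and diameter. See \cite{Kenig,KS,MT}. If $Z$ is $C^1$, these estimates hold for $1<p<\infty$, with constants depending also on its $C^1$ character \cite{DPP,DPR}. For a constant matrix the equation sees only the symmetric part, so the estimates with Dirichlet data need no symmetry.

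We also use the local Rellich estimate. Let $B$ be constant, symmetric and elliptic, and let $\Omega$ be a Lipschitz graph domain with $0\in\pO$. If $\dv(B\nabla v)=0$ in $D(0,3)$, and $v=0$ or $n\cdot B\nabla v=0$ on $\Delta(0,3)$, then
\begin{equation}\label{rellich}
\int_{D(0,2)\cap\Sigma_t}|\nabla v|^2\le Ct\int_{D(0,3)}|\nabla v|^2,\qquad 0<t<1.
\end{equation}
See \cite{Kenig} or \cite[Section 3]{KS}. Finally, a change of the aperture $C_0$ gives an equivalent norm $\|N(v)\|_p$.

\section{Large-scale H\"older estimates}\label{S3}

Periodicity is not used in this section. By \eqref{sector}, solutions are continuous, subsolutions are locally bounded, and the maximum principle holds.

\begin{lemma}\label{L-moser}
Let $a$ be admissible in $B_{4r}$ relative to a regular family, where $r\ge10\ell$. If $v\ge0$ is a subsolution in $B_{4r}$, then
\begin{equation}\label{m1}
\int_{B_r}|\nabla v|_a^2\le\frac C{r^2}\int_{\omega\cap B_{2r}}v^2,\qquad \sup_{B_r}v\le\frac C{r^d}\int_{\omega\cap B_{2r}}v .
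\end{equation}
If $v$ also vanishes on a subset of $\omega\cap B_{2r}$ of measure at least $cr^d$, then
\begin{equation}\label{m2}
\sup_{B_r}v\le Cr^{1-\frac d2}\|\nabla v\|_{L^2(\omega\cap B_{3r})}.
\end{equation}
If $u$ is a solution in $B_{4r}$, then
\begin{equation}\label{m3}
\osc_{B_r}u\le Cr^{1-\frac d2}\|\nabla u\|_{L^2(\omega\cap B_{3r})},\qquad\osc_{B_r}u\le(1-c)\osc_{B_{4r}}u .
\end{equation}
\end{lemma}

\begin{proof}
Let the balls be centered at $0$, and put $O_\rho=\{|\pi|<\rho\}$. Then $B_{\rho-\ell}\subset O_\rho\subset B_{\rho+\ell}$, and $O_\rho$ contains every $\overline{F_k}$ that it meets. For $\rho<\rho'$ choose a function $\zeta$ of $|\pi|$ that equals $1$ on $O_\rho$, vanishes off $O_{\rho'}$, and has $|\nabla\zeta|\le C/(\rho'-\rho)$. Note that $\nabla\zeta=0$ in $F$. Testing with $\zeta^2v^{2\beta-1}$, $\beta\ge1$, and using \eqref{sector}, we get
\[
\int\zeta^2|\nabla v^\beta|_a^2\le C\int v^{2\beta}|\nabla\zeta|_a^2\le\frac C{(\rho'-\rho)^2}\int_{\omega\cap O_{\rho'}}v^{2\beta}.
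\]
The case $\beta=1$ gives the first inequality in \eqref{m1}. By \eqref{sob}, applied to $\zeta v^\beta$, Moser's iteration on the sets $\omega\cap O_\rho$ yields
\[
\sup_{\omega\cap O_\rho}v\le C\Big(\frac r{\rho'-\rho}\Big)^{C}\Big(r^{-d}\int_{\omega\cap O_{\rho'}}v^2\Big)^{1/2},\qquad r+\ell\le\rho<\rho'\le2r-\ell .
\]
The standard iteration based on $v^2\le v\sup v$ lowers the exponent $2$ to $1$. By the maximum principle in each $F_k\subset O_\rho$, the supremum over $\omega\cap O_\rho$ is the supremum over $O_\rho$. This proves \eqref{m1}, and \eqref{m2} follows from \eqref{poin}.

For the first inequality in \eqref{m3}, apply \eqref{m2} to $(u-q)_\pm$, where $q$ is a median of $u$ on $\omega\cap B_{2r}$. For the second, we may assume that $0\le u\le1$, and that $u\ge1/2$ on half of $\omega\cap B_{2r}$. Let $\tau>0$. The test function $\zeta^2/(2u+\tau)$ gives $\int_{B_{3r}}|\nabla\log(2u+\tau)|_a^2\le Cr^{d-2}$. By \eqref{m2}, the subsolution $(-\log(2u+\tau))_+$ is at most $C$ in $B_r$. Letting $\tau\to0$, we obtain $u\ge c$ in $B_r$.
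\end{proof}

Fix the type of boundary condition, Dirichlet or Neumann. A \emph{null solution in} $D(x,r)$ is a solution of $\dv(a\nabla u)=0$ there that satisfies the homogeneous condition on $\Delta(x,r)$. Hypothesis (H) is invariant under transposition, so all results below also hold for $a^T$.

\begin{lemma}\label{L-holder}
There are $\Theta>1$ and $\alpha\in(0,1/2]$ with the following property. If $x\in\overline\Omega$, $1\le r\le R\le r_0$, and $u$ is a null solution in $D(x,\Theta R)$, then
\begin{align}
\int_{D(x,R)}|\nabla u|_a^2&\le CR^{d-2}\Big(\osc_{D(x,\Theta R)}u\Big)^2,\label{h1}\\
\osc_{D(x,r)}u&\le C\Big(\frac rR\Big)^\alpha\Big(R^{2-d}\int_{D(x,\Theta R)}|\nabla u|_a^2\Big)^{1/2}.\label{h2}
\end{align}
Consequently, if $u$ is a null solution in $D(x,R)$ and $1\le r\le R\le\diam\Omega$, then
\begin{equation}\label{h3}
\int_{D(x,r)}|\nabla u|_a^2\le C\Big(\frac rR\Big)^{d-2+2\alpha}\int_{D(x,R)}|\nabla u|_a^2 .
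\end{equation}
\end{lemma}

\begin{proof}
For interior balls this follows from Lemma \ref{L-moser}. Near the boundary, where $\Omega=\{x_d>\phi(x')\}$, flatten by $\Psi(x)=(x',x_d-\phi(x'))$ and reflect across $\{x_d=0\}$. Extend $u$ oddly in the Dirichlet case and evenly in the Neumann case. The result is a solution in a full ball. The energy density and \eqref{sector} are preserved.

The new matrix is uniformly elliptic off the sets $\Psi(\overline{F_k}\cap\overline\Omega)$ and their mirror images. If such a set is within distance $1$ of the hyperplane, regard it and its mirror image as one set. The resulting compact sets have bounded diameters. Their mutual distances are bounded below, because $|y-z^*|\ge|y-z|$ for $y,z$ in the upper half-space, where $z^*$ is the mirror image of $z$. By Lemma \ref{L-cover}, the new matrix is admissible relative to a regular family with controlled constants. So Lemma \ref{L-moser} applies and gives \eqref{h1} and \eqref{h2}. Together they imply \eqref{h3}, which is trivial when $R\le Cr$.
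\end{proof}

\section{Correctors and two-scale expansions}\label{S4}

Let $\Phi=(\Phi_1,\dots,\Phi_d)$, where $\dv(A\nabla\Phi_j)=0$ in $\R^d$ and $\Phi_j-x_j$ is periodic with mean zero. Put $q_j=A\nabla\Phi_j$. Then $\Ah e_j=\int_Yq_j$, where $Y=[0,1]^d$. The homogenized matrix of $A^T$ is $\Ah^{\,T}$.

\begin{lemma}\label{L-cor}
We have $\int_Y|\nabla\Phi_j|_A^2+\|\Phi_j-x_j\|_\infty\le C$, $|\Ah|\le C$, and $\Ah\xi\cdot\xi\ge c|\xi|^2$. There is a periodic field $\widetilde q_j$, equal to $q_j$ in $\omega$, such that
\begin{equation}\label{flux}
\int_{F_k}\widetilde q_j\cdot\nabla w=\int_{F_k}q_j\cdot\nabla w\ \text{ for }w\in H^1(F_k),\qquad(\widetilde q_j-\Ah e_j)_i=\partial_l\Xi_{lij},
\end{equation}
where $\Xi_{lij}=-\Xi_{ilj}$ is periodic and $\|\Xi\|_{H^1(Y)}\le C$. The constants depend only on $d$, $\mu$, $\omega$.
\end{lemma}

\begin{proof}
Since $\Phi-\pi$ is periodic, $\Ah e_j\cdot e_i=\int_Yq_j\cdot\nabla\Phi_i=\int_Yq_j\cdot\nabla\pi_i$. As $\nabla\pi=0$ in $F$, this bounds the energy of $\Phi_j$, and then $|\Ah|$. The bound for $\Phi_j-x_j$ follows from \eqref{m3}. The function $P(\xi\cdot\Phi)-\xi\cdot x$ is periodic, so \eqref{ext} gives
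$\Ah\xi\cdot\xi=\int_Y|\nabla(\xi\cdot\Phi)|_A^2\ge c\int_Y|\nabla P(\xi\cdot\Phi)|^2\ge c|\xi|^2$.

If $w\in H^1(F_k)$ has mean zero, extend it to $\overline w\in H_0^1(\widetilde F_k)$ with norm at most $C\|\nabla w\|_{L^2(F_k)}$. Then
\[
\Big|\int_{F_k}q_j\cdot\nabla w\Big|=\Big|\int_{\widetilde F_k\setminus F_k}q_j\cdot\nabla\overline w\Big|\le C\|\nabla w\|_{L^2(F_k)}.
\]
The Riesz representation theorem provides $\widetilde q_j$ in $F_k$, with $L^2$ norm at most $C$. The field $\widetilde q_j$ is divergence free. Taking $w$ linear shows that it has the same mean as $q_j$. The flux corrector is now constructed as usual \cite{JKO}: solve $\Delta w_{ij}=(\widetilde q_j-\Ah e_j)_i$ on the torus and put $\Xi_{lij}=\partial_lw_{ij}-\partial_iw_{lj}$.
\end{proof}

For $\psi\in H^1(\Omega)$, let $P\psi$ denote the harmonic replacement in those $F_k\subset\Omega$ for which $\dist(F_k,\pO)\ge\kappa$. Fix an even mollifier $\varrho\ge0$ supported in $B(0,1)$, and define
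\[
S\psi=\varrho*P\psi\quad\text{on }\{x\in\Omega: d(x)\ge3\ell\},\qquad E\psi(x)=\Big(\int_{D(x,C_1)}|\nabla\psi|_a^2\Big)^{1/2}.
\]
The radius $C_1$ is a large constant, which we may increase finitely many times. By \eqref{ext}, $|\nabla S\psi|\le CE\psi$. Also fix a smooth function $0\le\eta\le1$, supported in $\{x\in\Omega:d(x)\ge5\ell\}$, equal to $1$ where $d(x)\ge6\ell$, and with $|\nabla\eta|+|\nabla^2\eta|\le C$.

\begin{lemma}\label{L-two}
Let $\varphi$ be smooth in the $3\ell$-neighborhood of $\Omega$, and let $m$ be a smooth vector field supported in $\{x\in\Omega:d(x)\ge5\ell\}$. Put
\begin{equation}\label{v}
v=\varphi\circ\pi+(m\circ\pi)\cdot(\Phi-\pi),\qquad e(x)=\sup_{B(x,2\ell)}\big(|\nabla\varphi-m|+|\nabla m|\big).
\end{equation}
Then $\nabla v=(m_j\circ\pi)\nabla\Phi_j+\mathcal R$, where $\mathcal R=0$ in $F$ and $|\mathcal R|\le Ce$. For $\psi\in H^1(\Omega)$,
\begin{equation}\label{two}
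\Big|\int_\Omega a\nabla v\cdot\nabla\psi-\int_\Omega\Ah m\cdot\nabla S\psi\Big|\le C\int_\Omega e\,E\psi .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
$\mathcal R=[(\partial_j\varphi-m_j)\circ\pi]\nabla\pi_j+(\Phi_j-\pi_j)\nabla(m_j\circ\pi)$.
This vanishes in $F$, so its contribution to \eqref{two} is at most $C\int e\,E\psi$.

On the support of $m\circ\pi$ we have $a=A$. In each $F_k$ the function $m_j\circ\pi$ is constant, $q_j$ is divergence free, and $\psi-P\psi\in H_0^1(F_k)$. Hence, by \eqref{flux},
\begin{align*}
\int(m_j\circ\pi)\,q_j\cdot\nabla\psi&=\int(m_j\circ\pi)\,\widetilde q_j\cdot\nabla P\psi\\
&=\int\Ah(m\circ\pi)\cdot\nabla P\psi-\int\Xi_{lij}\,\partial_l(m_j\circ\pi)\,\partial_iP\psi,
\end{align*}
where the last step uses the skew-symmetry of $\Xi$. The Cauchy inequality on unit cubes and \eqref{ext} bound the last integral by $C\int e\,E\psi$. Finally, $\int\Ah m\cdot\nabla S\psi=\int\Ah(\varrho*m)\cdot\nabla P\psi$ and $|m\circ\pi-\varrho*m|\le Ce$.
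\end{proof}

\section{Boundary layer estimates}\label{S5}

In this section the boundary condition is either Dirichlet, or Neumann with $\Ah$ symmetric. We begin with a Rellich estimate with a small loss.

\begin{lemma}\label{L-strip}
Let $x\in\pO$ and $1\le t\le R\le r_0$. If $u$ is a null solution in $D(x,5R)$, then
\[
\int_{D(x,R)\cap\Sigma_t}|\nabla u|_a^2\le C\Big(\frac tR\Big)^{1-\alpha}\int_{D(x,5R)}|\nabla u|_a^2 .
\]
\end{lemma}

\begin{proof}
Let $\Theta_1=4+8\Theta$. We claim that there is $C_*$ such that for every sufficiently small $\theta>0$ there is $r_\theta$ with the following property. If $y\in\pO$, $r_\theta\le r\le r_0/\Theta_1$, and $u$ is a null solution in $D(y,\Theta_1r)$, then
\begin{equation}\label{step}
\int_{D(y,r)\cap\Sigma_{\theta r}}|\nabla u|_a^2\le C_*\theta\int_{D(y,\Theta_1r)}|\nabla u|_a^2 .
\end{equation}

Suppose that \eqref{step} fails, for a given $\theta$, along a sequence of coefficients, domains and solutions with the same structural constants and with $r_n\to\infty$. Rotate, and rescale $B(y,r_n)$ to $B(0,1)$. We obtain graph domains $\Omega_n$ and solutions $u_n$, normalized so that $u_n(0)=0$ and the energy in $D_n(0,\Theta_1)$ is $1$. By \eqref{h2},
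\[
|u_n(z)-u_n(z')|\le C(|z-z'|+r_n^{-1})^\alpha\quad\text{in }\overline{D_n(0,4)}.
\]
Pass to a subsequence along which the graphs converge uniformly to the boundary of a domain $\Omega_\infty$, and $\Ah_n\to\Ah_\infty$. By the Arzel\`a--Ascoli argument, we may also assume that $u_n(z_n)\to u_\infty(z)$ whenever $z_n\in\overline{\Omega_n}$ and $z_n\to z\in\overline{B(0,3)}$, where $u_\infty$ is continuous.

Let $G_n$ be the rescaled field $\eta\nabla Su_n$. These fields are bounded in $L^2(B(0,3))$, and $Su_n\to u_\infty$ locally uniformly in $D_\infty(0,3)$. Hence $G_n\rightharpoonup1_{\Omega_\infty}\nabla u_\infty$ and $\|\nabla u_\infty\|_{L^2(D_\infty(0,3))}\le C$.

Let $\varphi\in C_0^\infty(B(0,3))$, with support in $\Omega_\infty$ in the Dirichlet case. In the original variables apply Lemma \ref{L-two} to $a^T$, with $\varphi_n=r_n\varphi(\cdot/r_n)$ and $m=\eta\nabla\varphi_n$. For large $n$ the function $v$ is a legitimate test function for $u_n$. Since $e\le C_\varphi(r_n^{-1}+1_{\Sigma_{8\ell}})$, estimate \eqref{two} becomes, after rescaling,
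\[
\Big|\int\Ah_nG_n\cdot\nabla\varphi\Big|\le C_\varphi r_n^{-1/2}.
\]
Thus $u_\infty$ is a null solution for $\Ah_\infty$ in $D_\infty(0,3)$. In the Dirichlet case its boundary values vanish by the convergence of $u_n$, and we may replace $\Ah_\infty$ by its symmetric part.

Cover $D_n(0,1)\cap\Sigma_\theta$ by balls of radius $3\theta$ whose centers lie on $\pO_n$ and converge to $\theta$-separated points $y_i\in\pO_\infty$. We use \eqref{h1} for $u_n$, and then De Giorgi's estimate and \eqref{rellich} for $u_\infty$:
\begin{align*}
\limsup_n\int_{D_n(0,1)\cap\Sigma_\theta}|\nabla u_n|_{a_n}^2&\le C\theta^{d-2}\sum_i\Big(\osc_{D_\infty(y_i,4\Theta\theta)}u_\infty\Big)^2\\
&\le C\int_{D_\infty(0,2)\cap\Sigma_{C\theta}}|\nabla u_\infty|^2\le C\theta .
\end{align*}
The last constant is independent of $\theta$. This is a contradiction if $C_*$ is larger than that constant, and the claim is proved.

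Now let $I(\rho,t)=\int_{D(x,\rho)\cap\Sigma_t}|\nabla u|_a^2$. Apply \eqref{step} with $r=t/\Theta_1$ at $(r/2)$-separated boundary points and add. For small $\vartheta$, and for $\Theta_1r_{\Theta_1\vartheta}\le t\le R$, we get
\[
I(\rho,\vartheta t)\le C\vartheta\,I(\rho+2t,t),
\]
with $C$ independent of $\vartheta$. Fix $\vartheta\le1/2$ with $C\vartheta\le\vartheta^{1-\alpha}$, and iterate along $t=\vartheta^kR$. The radii stay below $5R$. The remaining bounded range of $t$ is covered by the monotonicity of $I$.
\end{proof}

Let $\Omega_1=\Sigma_2$, and $\Omega_t=\{x\in\Omega:t\le d(x)<2t\}$ for $t=2,4,8,\dots$. Below $s$ and $t$ are such dyadic numbers. A \emph{cell of size} $t$ is a nonempty intersection $W$ of $\Omega_t$ with a dyadic cube of side $t$. For $H\in L^2(\Omega)$ define
\[
\|H\|_{p,t}=\Big\{t^{d-1}\sum_W\Big(t^{-d}\int_W|H|^2\Big)^{p/2}\Big\}^{1/p},
\]
where the sum is over the cells of size $t$, with the usual change for $p=\infty$. The norms $\|\cdot\|_{p,t}$ and $\|\cdot\|_{p',t}$ are dual under the pairing $t^{-1}\int_{\Omega_t}H\cdot H'$.

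Let $X=H_0^1(\Omega)$ in the Dirichlet case and $X=H^1(\Omega)/\R$ in the Neumann case. Let $b$ be the positive square root of $(a+a^T)/2$, so that $|b\xi|=|\xi|_a$. For $H\in L^2(\Omega;\R^d)$ put $TH=b\nabla w$, where $w\in X$ solves
\[
\int_\Omega a\nabla w\cdot\nabla\varphi=\int_\Omega H\cdot b\nabla\varphi\qquad\text{for all }\varphi\in X .
\]
Then $T$ is a contraction on $L^2$, and its adjoint $T^*$ is the corresponding operator for $a^T$.

\begin{thm}\label{T-layer}
If $H$ is supported in $\Omega_s$, then for $1\le p\le\infty$,
\[
\|TH\|_{p,t}\le C\,k(t,s)\|H\|_{p,s},\qquad k(t,s)=\begin{cases}(s/t)^\alpha&\text{if }t\ge s,\\(s/t)^{1-\alpha}&\text{if }t\le s.\end{cases}
\]
\end{thm}

\begin{proof}
We have $(s/t)k(s,t)=k(t,s)$. So the case $p=\infty$ follows by duality from the case $p=1$ for $T^*$. The other cases then follow by interpolation of $L^2$-valued $\ell^p$ spaces.

Let $p=1$. By the triangle inequality we may assume that $H$ is supported in one cell, contained in $B(x_0,Cs)$ with $x_0\in\pO$, and that $\int|H|^2=s^d$. Thus $\|H\|_{1,s}=s^{d-1}$. If $H'$ vanishes in $B(x_0,R)$, then $T^*H'=b\nabla\psi$, where $\psi$ is a null solution for $a^T$ in $D(x_0,R)$. By \eqref{h3} and duality,
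\begin{equation}\label{decay}
\int_{\Omega\setminus B(x_0,R)}|TH|^2\le Cs^d(s/R)^{d-2+2\alpha},\qquad R\ge s .
\end{equation}
For $R\ge t$, at most $C(R/t)^{d-1}$ cells of size $t$ meet $B(x_0,2R)$. By the Cauchy inequality, any collection of these cells, with union $U$, contributes to $\|TH\|_{1,t}$ at most
\begin{equation}\label{CS}
C\Big(R^{d-1}t^{-1}\int_U|TH|^2\Big)^{1/2}.
\end{equation}

Let $R_0$ be a large fixed multiple of $\max(s,t)$, and consider first the cells that meet $B(x_0,R_0)$. If $t\le s$, the $L^2$ bound for $T$ shows that \eqref{CS} is at most $Cs^{d-1}(s/t)^{1/2}$. If $t>s$, these cells lie outside $B(x_0,t)$, and \eqref{decay} gives the bound $Cs^{d-1}(s/t)^\alpha$. Both bounds suffice, since $\alpha\le1/2$.

Next consider the cells that meet $\{R\le|x-x_0|<2R\}$, where $R=2^iR_0$, $i\ge0$. They lie in $\Sigma_{2t}$. They are covered by a bounded number of sets $D(y,cR)$, with $y\in\pO$ and $D(y,5cR)\cap B(x_0,R/4)=\emptyset$. In each $D(y,5cR)$ the function $w$ is a null solution. By Lemma \ref{L-strip} and \eqref{decay}, the quantity \eqref{CS} is at most
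\[
C\Big(R^{d-1}t^{-1}(t/R)^{1-\alpha}s^d(s/R)^{d-2+2\alpha}\Big)^{1/2}=Cs^{d-1}(R/t)^{\alpha/2}(s/R)^\alpha .
\]
The sum over $i$ is at most $Cs^{d-1}k(t,s)$.
\end{proof}

We will use the theorem through the functional
\[
\cA\psi(x)=\sum_t\Big(t^{-d}\int_{\Omega_t\cap B(x,C_2t)}|\nabla\psi|_a^2\Big)^{1/2},\qquad x\in\pO,
\]
where $C_2$ is a sufficiently large constant. For each $x$, the term with index $t$ involves a bounded number of cells. Each cell is involved only for $x$ in a set of measure at most $Ct^{d-1}$. Therefore
\begin{equation}\label{A1}
\|\cA\psi\|_p\le C\sum_t\big\||\nabla\psi|_a\big\|_{p,t},\qquad\text{and}\qquad E\psi\le C\cA\psi\ \text{ on }\pO .
\end{equation}
Let $\fm$ be a measure on $\pO$, and write $\widetilde d=1+d(y)$. Fubini's theorem and the Cauchy inequality on each $\Omega_t$ show that
\begin{equation}\label{A2}
e(y)\le C\,\widetilde d^{\,-d}\,\fm\big(B(y,C\widetilde d\,)\big)\ \text{ in }\Omega\quad\Longrightarrow\quad\int_\Omega e\,E\psi\le C\int_{\pO}\cA\psi\,d\fm .
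\end{equation}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S6}

Let $\psi\in H_0^1(\Omega)$ solve $\dv(a^T\nabla\psi)=0$ in $\Sigma_h$. For a Lipschitz function $f$ on $\pO$ put $\nu(f)=\int_\Omega a\nabla\overline f\cdot\nabla\psi$, where $\overline f$ is a Lipschitz extension supported in $\{d<h\}$. This does not depend on the extension.

\begin{lemma}\label{L-nu}
Let $x\in\pO$ and $8r<h$. Assume that $r\ge10\ell$, or that $|a|\le\mu^{-1}$ in $D(x,8r)$. Then $\nu$ is a signed measure on $\Delta(x,r)$, and
\[
|\nu|(\Delta(x,r))\le Cr^{d-2}\sup_{D(x,8r)}|\psi| .
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_1-\psi_2$ in $D(x,8r)$, where $\psi_1,\psi_2$ are the solutions for $a^T$ with boundary values $\psi_+,\psi_-$. Extend $\psi_i$ by $0$, and $a$ by $I$, outside $\Omega$. Then $\psi_i$ is a nonnegative subsolution in $B(x,8r)$. So $\zeta\mapsto-\int a\nabla\zeta\cdot\nabla\psi_i$ is a positive measure $\nu_i$, and $\nu=\nu_2-\nu_1$.

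Under either assumption there is $\zeta\ge0$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $\int|\nabla\zeta|_a^2\le Cr^{d-2}$. In the first case take a function of $|\pi-x|$. Under either assumption, Caccioppoli's inequality gives $\int_{B(x,2r)}|\nabla\psi_i|_a^2\le Cr^{d-2}\sup\psi_i^2$. By \eqref{sector}, $\nu_i(\zeta)\le Cr^{d-2}\sup|\psi|$.
\end{proof}

We will also use the inequality of Meyers and Ziemer \cite{MZ}, transported from $\R^{d-1}$ to $\pO$: if $|\nu|(\Delta(y,r))\le\beta r^{d-2}$ for all $y\in\Delta(x,1)$ and $0<r\le1$, then
\begin{equation}\label{MZ}
\int_{\Delta(x,1/2)}|f|\,d|\nu|\le C\beta\int_{\Delta(x,1)}\big(|f|+|\nabla_{\tan}f|\big)\,d\sigma .
\end{equation}

\begin{proof}[\bf Proof of Theorems \ref{T4} and \ref{T5}]
Put $h=K/2$. We treat two cases together. In Case I, $K$ is a large constant. In Case II, (S) holds and $K\in(0,\kappa)$ is arbitrary; larger $K$ then follow by monotonicity.

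\smallskip
\emph{Step 1: the approximate solution.} Let $\cN(x)$ be the supremum of $|\nabla u_0|+d\,|\nabla^2u_0|$ over a cone at $x$ of sufficiently large fixed aperture. By interior estimates, $\|\cN\|_p\le C\|N(\nabla u_0)\|_p$.

Take a smooth partition of unity $\{\theta_i\}$, at unit scale, on the $6\ell$-neighborhood of $\pO$. Choose $y_i\in\Omega$ with $d(y_i)\ge5\ell$, within distance $C$ of the support of $\theta_i$. For $\zeta$ smooth on $\{x\in\Omega: d(x)\ge4\ell\}$ define
\[
\zeta^\flat=\eta\zeta+(1-\eta)\sum_i\theta_i\,\zeta(y_i).
\]
Two points of $\Omega\cap\{d\ge5\ell\}$ at bounded distance are joined in that set by a path of bounded length. Hence, in the $6\ell$-neighborhood of $\pO$,
\begin{equation}\label{flat}
|\nabla\zeta^\flat(x)|\le C\sup\{|\nabla\zeta(y)|:\ y\in\Omega,\ |y-x|\le C,\ d(y)\ge5\ell\}.
\end{equation}
Define $v$ by \eqref{v}, with $\varphi=u_0^\flat$ and $m=\eta\nabla u_0$. Then $e(y)\le C(1+d(y))^{-1}\cN(x)$ whenever $x\in\pO$ and $|x-y|\le2(1+d(y))$. So \eqref{A2} applies with $d\fm=\cN d\sigma$. By Lemmas \ref{L-cor} and \ref{L-two}, we also have
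\begin{equation}\label{Nv}
N_{\ge K}(|\nabla v|_a)\le C\cN .
\end{equation}
In the Dirichlet case, integration of $\nabla u_0$ along nontangential paths and \eqref{flat} give
\begin{equation}\label{fv}
|f(x)-v(x)|+\sup_{\Delta(x,1)}|\nabla v|\le C\cN(x),\qquad x\in\pO .
\end{equation}

\smallskip
\emph{Step 2: the dual solution.} Let $H$ be supported in $\Omega_s\cap\{d\ge h\}$, and write $T^*H=b\nabla\psi$ with $\psi\in X$. Then $\psi$ is a null solution for $a^T$ in $\Sigma_h$. By Theorem \ref{T-layer} and \eqref{A1},
\begin{equation}\label{Apsi}
\|\cA\psi\|_{p'}\le C\sum_tk(t,s)\|H\|_{p',s}\le Cs^{1-\alpha}\|H\|_{p',s}.
\end{equation}
Let $C_3\ge100\ell$ be a fixed radius that exceeds all the distances in the definition of $\zeta^\flat$. We claim that for $x\in\pO$,
\begin{equation}\label{B}
|\psi(x)-S\psi(y)|\le CE\psi(x)\qquad\text{if }y\in D(x,C_3)\text{ and }d(y)\ge5\ell .
\end{equation}
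In Case I choose $K$ so large that \eqref{h2} bounds the oscillation of $\psi$ on $D(x,2C_3)$ by $CE\psi(x)$. Since $S\psi(y)$ is an average of values of $\psi$ in that set, \eqref{B} follows. In Case II, (S) and \eqref{ext} give $\|\nabla P\psi\|_{L^2(D(x,C))}\le CE\psi(x)$, and $P\psi=\psi$ in $\Sigma_\kappa$. So \eqref{B} follows from Poincar\'e's inequality for $P\psi$ and De Giorgi's estimate in $D(x,h)$. In the Dirichlet case the same arguments give $|\psi|\le CE\psi(x)$ on $D(x,2C_3)$ in Case I, and on $D(x,h/2)$ in Case II.

Let $\widehat\psi=\eta S\psi$ in the Dirichlet case and $\widehat\psi=(S\psi)^\flat$ in the Neumann case. By \eqref{flat} and \eqref{B}, $|\nabla\widehat\psi|\le CE\psi$ in $\Omega$ and $|\psi-\widehat\psi|\le CE\psi$ on $\pO$. The functions $\Ah m\cdot\nabla S\psi$ and $\Ah\nabla u_0\cdot\nabla\widehat\psi$ agree outside $\Sigma_{6\ell}$. In $\Sigma_{6\ell}$ both are bounded by $C|\nabla u_0|E\psi$, whose integral there is at most $C\int_{\pO}\cN\cA\psi$. With \eqref{two} and \eqref{A2} we obtain
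\begin{equation}\label{res}
\Big|\int_\Omega a\nabla v\cdot\nabla\psi-\int_\Omega\Ah\nabla u_0\cdot\nabla\widehat\psi\Big|\le C\int_{\pO}\cN\,\cA\psi\,d\sigma .
\end{equation}

\smallskip
\emph{Step 3: the boundary terms.} We show that
\begin{equation}\label{main}
\Big|\int_\Omega H\cdot b\nabla(u-v)\Big|\le C\int_{\pO}(\cN+\mathcal G)\,\cA\psi\,d\sigma .
\end{equation}
Here $\mathcal G=|g|$ in the Neumann case. In the Dirichlet case $\mathcal G=|\nabla_{\tan}f|$ if $|a|\le\mu^{-1}$ in $\Sigma_\kappa$, which includes Case II, and $\mathcal G=f_1^\#$ otherwise.

In the Neumann case,
\[
\int_\Omega H\cdot b\nabla(u-v)=\int_{\pO}g\psi-\int_\Omega a\nabla v\cdot\nabla\psi,\qquad\int_\Omega\Ah\nabla u_0\cdot\nabla\widehat\psi=\int_{\pO}g\widehat\psi .
\]
So \eqref{main} follows from \eqref{res} and the bound for $\psi-\widehat\psi$.

In the Dirichlet case $\int\Ah\nabla u_0\cdot\nabla\widehat\psi=0$. Subtract from $u-v$ an extension of its boundary values supported in $\{d<h\}$, and use the result as a test function for $\psi$. This gives
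\[
\int_\Omega H\cdot b\nabla(u-v)=-\int_\Omega a\nabla v\cdot\nabla\psi-\nu(f-v).
\]
It remains to bound the last term. By Lemma \ref{L-nu} and Step 2, $|\nu|(\Delta(x,1))\le CE\psi(x)$. With \eqref{fv} this yields
\[
\int_{\Delta(x,1/2)}|f-v|\,d|\nu|\le C\big(f_1^\#(x)+\cN(x)\big)E\psi(x).
\]
If $|a|\le\mu^{-1}$ in $\Sigma_\kappa$, the same lemma gives $|\nu|(\Delta(x,r))\le Cr^{d-2}E\psi(x)$ for all $r\le1$. Then \eqref{MZ} and \eqref{fv} yield
\[
\int_{\Delta(x,1/2)}|f-v|\,d|\nu|\le CE\psi(x)\int_{\Delta(x,1)}\big(|\nabla_{\tan}f|+\cN\big)\,d\sigma .
\]
Integration in $x\in\pO$ proves \eqref{main}.

\smallskip
\emph{Step 4: conclusion.} By \eqref{main}, \eqref{Apsi} and duality,
\[
\big\|1_{\{d\ge h\}}|\nabla(u-v)|_a\big\|_{p,s}\le Cs^{-\alpha}\|\cN+\mathcal G\|_p .
\]
The balls in the definition of $N_{\ge K}$ lie in $\{d\ge h\}$. Summing over $s$, as in \eqref{A1}, we get $\|N_{\ge K}(|\nabla(u-v)|_a)\|_p\le C\|\cN+\mathcal G\|_p$. With \eqref{Nv} this proves \eqref{RL} and \eqref{NL}. If $p>d-1$, Morrey's inequality gives $\|f_1^\#\|_p\le C\|\nabla_{\tan}f\|_p$.

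Finally, let $\e>\e_0$, so that the rescaled domain has bounded diameter. In Case I we increase $K$ so that $N_{\ge K}=0$. In Case II let $H$ be supported in $\{d\ge h\}$, with $\|H\|_{L^2}\le1$. Then $\|\nabla P\psi\|_{L^2(\Omega)}\le C$. By the Poincar\'e and De Giorgi estimates, $|\psi|\le C$ in $\Sigma_{h/2}$, after subtracting a constant in the Neumann case. Step 3, with $v$ a constant $q$, bounds $|\int H\cdot b\nabla u|$ by $C\|g\|_1$ or by $C\|f-q\|_{W^{1,1}(\pO)}$. Since $\inf_q\|f-q\|_1\le C\|\nabla u_0\|_{L^1(\Omega)}\le C\|N(\nabla u_0)\|_1$, the theorems follow by duality.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

If $\e>\e_0$ or $p=\infty$, the theorem follows from the maximum principle, since then $\sup|f|\le C\|f_\e^*\|_p$. We assume otherwise and rescale to $\e=1$.

Let $\{x_j\}$ be a maximal $(1/2)$-separated subset of $\pO$, and let $c_j=\sup_{\Delta(x_j,1/2)}|f|$. Then $\|(c_j)\|_{\ell^p}\le C\|f_1^*\|_p$. Fix a nonnegative $\zeta\in C_0^\infty(\R^d)$ equal to $1$ on $B(0,\ell+1)$, and put
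\[
\overline f(x)=\sum_jc_j\,\zeta(\pi(x)-x_j).
\]
Since $|f|\le\overline f$ on $\pO$, we may assume that $u$ is the solution with data $\overline f$. In particular $u\ge0$.

We have $b\nabla(u-\overline f)=TH$ with $H=-b^{-1}a\nabla\overline f$. Because $\nabla\overline f=0$ in $F$, the field $H$ satisfies $|H|\le C|\nabla\overline f|$. It is supported in a bounded number of layers next to $\pO$. Theorem \ref{T-layer} gives $\||\nabla u|_a\|_{p,t}\le Ct^{-\alpha}\|f_1^*\|_p$, and so $\|\cA u\|_p\le C\|f_1^*\|_p$.

Let $u^*(x)=\sup_{D(x,r)}u$, where $r$ is a large fixed radius, and let $q=\sup_{\Delta(x,4r)}\overline f$. The function $(u-q)_+$, extended by zero, is a subsolution in $B(x,4r)$. It vanishes on an exterior ball of radius $cr$. By \eqref{m2}, $u^*(x)\le q+CEu(x)$. Thus
\begin{equation}\label{Ep}
\mathcal E:=\cA u+u^*\quad\text{satisfies}\quad\|\mathcal E\|_p\le C\|f_1^*\|_p .
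\end{equation}

Let $\mathfrak h^y$ be the harmonic measure for $\Ah$, and put $U(y)=\int\mathcal E\,d\mathfrak h^y$. We claim that for a large constant $K$, independent of $r$,
\begin{equation}\label{dom}
u(y)\le CU(y)\qquad\text{if }d(y)\ge K .
\end{equation}
For $r$ large this gives $N(u)\le CN(U)+u^*$. The theorem then follows from its hypothesis and \eqref{Ep}.

To prove \eqref{dom}, let $s=d(y)$. Take a smooth $\rho\ge0$, supported in $B(y,s/4)$ and equal to $s^{-d}$ on $B(y,s/8)$, with $|\nabla^i\rho|\le Cs^{-d-i}$ for $i=0,1$. Let $G\in H_0^1(\Omega)$ solve $-\dv(\Ah\nabla G)=\rho$, and put $\fm=\int\rho(y')\mathfrak h^{y'}dy'$. Then
\begin{equation}\label{green}
\sum_{i=0}^2d(z)^{d-2+i}|\nabla^iG(z)|\le C\,\fm\big(B(z,4d(z))\big),\qquad z\in\Omega .
\end{equation}
Indeed, the Green function of $\Ah$ satisfies the classical bound $d(z)^{d-2}G_0(y',z)\le C\mathfrak h^{y'}(B(z,4d(z)))$ for $|y'-z|\ge d(z)/2$; see \cite{Kenig}. With interior estimates this gives \eqref{green} when $B(z,d(z)/2)$ misses the support of $\rho$. Otherwise $d(z)\approx s$, the left side is at most $C$, and $\fm(B(z,4d(z)))\ge c$.

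Apply Lemma \ref{L-two} to $a^T$, with $\varphi=\eta G$, $m=\nabla\varphi$ and $\psi=u$. The function $v$ has compact support in $\Omega$, so the first integral in \eqref{two} vanishes. By \eqref{green} and \eqref{A2},
\[
\Big|\int_\Omega Su\,\dv(\Ah\nabla\varphi)\Big|\le C\int_{\pO}\cA u\,d\fm .
\]
The function $-\dv(\Ah\nabla\varphi)-\rho$ is supported in $\{5\ell\le d\le6\ell\}$, and is bounded there by $C(G+|\nabla G|)$. By \eqref{green} and Fubini's theorem, its integral against $Su$ is at most $C\int u^*d\fm$ in absolute value. Hence, by Harnack's inequality for $U$,
\[
\int\rho\,Su\le C\int\mathcal E\,d\fm=C\int\rho\,U\le CU(y).
\]
Since $Pu\ge0$ and $Pu=u$ in $\omega$, the left side is at least $s^{-d}\int_{\omega\cap B(y,s/16)}u$. By \eqref{m1} this is at least $cu(y)$, which proves \eqref{dom}. \qed

\section{Proof of Theorem \ref{T1}}\label{S8}

We first prove a more general statement.

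\begin{thm}\label{T-full}
Assume {\rm(H)} and {\rm(S)}. Suppose that $A$ and $a$ are symmetric, and that $|a(x)-a(y)|\le M(|x-y|/\e)^\lambda$ for $x,y\in\Sigma_{\kappa\e}$. Then \eqref{D}, \eqref{R} and \eqref{N} hold in the ranges of Theorem \ref{T1}, with $|\nabla u|_a$ in place of $\nabla u$. The constants are independent of $\e$ and of the coefficients in the inclusions, apart from those named in the hypotheses.
\end{thm}

\begin{proof}
Rescale to $\e=1$. We need a family of small domains at each $x\in\pO$. Take $x=0$ and write $\Omega=\{x_d>\phi(x')\}$ locally. Let $Z\subset\R^d_+$ be the set of points at distance less than $1$ from the disk $\{|x'|\le1,\ x_d=1\}$. Let $Z_\tau$ be the image of $\tau Z$ under $(x',x_d)\mapsto(x',x_d+\phi(x'))$. Fix $\rho>0$ with $Z_{2\rho}\subset D(0,\kappa/2)$. For $\rho\le\tau\le2\rho$ these are Lipschitz domains of uniform character, and they are uniformly $C^1$ if $\Omega$ is $C^1$. So \eqref{known} holds for $a$ in $Z_\tau$.

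A direct computation gives $x\cdot n\ge x_d^{1/2}$ on $\partial Z\cap\R^d_+$. By the co-area formula, for $w\ge0$,
\begin{equation}\label{coarea}
\int_\rho^{2\rho}\int_{\partial Z_\tau\cap\Omega}w\,d\sigma\,d\tau\le C\int_{Z_{2\rho}}w(y)\,d(y)^{-1/2}\,dy .
\end{equation}

\smallskip
\emph{The regularity and Neumann problems.} Let $\mathcal G=|\nabla_{\tan}f|$ or $|g|$, and let $J=\|N(|\nabla u|_a)\|_p$. We first note that $J<\infty$. Extend $a$ from $\Sigma_{\kappa/2}$ to a symmetric, elliptic, H\"older continuous matrix $\overline a$ on $\R^d$. Let $\zeta$ be a cut-off function equal to $1$ near $\pO$ and supported in $\{d<\kappa/2\}$. Then $\dv(\overline a\nabla(\zeta u))$ is the sum of a H\"older continuous function and the divergence of a H\"older continuous field, both compactly supported in $\Omega$. Subtract from $\zeta u$ a $C^1$ solution with the same right side in a large ball. The difference is a solution with Lipschitz Dirichlet data or bounded Neumann data, and \eqref{known} shows that $J<\infty$.

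Apply \eqref{known} in $Z_\tau$, subtracting a constant from $u$ in the Dirichlet case. Integrate the $p$-th power in $\tau$, use \eqref{coarea}, and sum over a net of boundary points. For a small fixed $c>0$ we obtain
\[
\|N_{<c}(|\nabla u|_a)\|_p^p\le C\|\mathcal G\|_p^p+C\int_{\Sigma_{\kappa/2}}|\nabla u|^p\,d(y)^{-1/2}\,dy .
\]
In $\Sigma_{\kappa/2}$, Schauder's estimate bounds $|\nabla u(y)|$ by the $L^2$ average of $|\nabla u|_a$ over $B(y,d(y)/4)$. Split the last integral at $d(y)=h$, where $0<h<c$. It follows that
\[
J^p\le C\|\mathcal G\|_p^p+Ch^{1/2}J^p+C\|N_{\ge h}(|\nabla u|_a)\|_p^p,
\]
with $C$ independent of $h$. Fix $h$ so small that the second term is absorbed. The last term is bounded by Theorem \ref{T4} or \ref{T5} with $K=h$, and by \eqref{known} for $u_0$.

\smallskip
\emph{The Dirichlet problem.} We may assume that $f\ge0$ and $p<\infty$. By De Giorgi's boundary estimate there is $\Theta_2$ such that, if $\Theta_2c\le\kappa$ and $c$ is small, any solution in $D(x,\Theta_2c)$ with values in $[0,1]$ that vanishes on $\Delta(x,\Theta_2c)$ is at most $1/2$ in $\overline{D(x,2c)}$. Fix $c$ so small that $D(x,\Theta_2c)\subset Z_\rho$. By a partition of unity write $f=\sum f_j$, where $f_j\ge0$ is supported in $\Delta(x_j,c)$ and these sets have bounded overlap. Put $D_j=D(x_j,2c)$.

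Let $u_j$ be the solution in $\Omega$ with data $f_j$. Let $z_j$ be the solution in the domain $Z_\rho$ at $x_j$, with data $f_j$ on $\pO$ and $0$ elsewhere. By \eqref{known} and local boundedness,
\[
\|N(z_j1_{D_j})\|_p+\sup_{\Omega\cap\partial D_j}z_j\le C\|f_j\|_p .
\]
The supremum $M_j$ of $u_j$ over $\Omega\setminus D_j$ is attained on $\overline{\Omega\cap\partial D_j}$. In $Z_\rho$ the solution $u_j-z_j$ takes values in $[0,M_j]$ and vanishes on $\pO$. So $u_j\le z_j+M_j/2$ in $\overline{D_j}$, and hence $M_j\le C\|f_j\|_p$.

Let $w_j$ be a solution in $\Omega$ whose data lie between $0$ and $1$, equal $1$ on $\Delta(x_j,\Theta_2c)$, and vanish off $\Delta(x_j,2\Theta_2c)$. Then $w_j\ge1/2$ in $\overline{D_j}$. By the maximum principle, $u_j\le z_j1_{D_j}+2M_jw_j$ in $\Omega$. Therefore
\[
0\le u\le\sum_jz_j1_{D_j}+C\sum_j\|f_j\|_p\,w_j .
\]
The functions $N(z_j1_{D_j})$ have supports of bounded overlap, so the first sum satisfies \eqref{D}. Theorem \ref{T3} applies to the second sum and completes the proof.
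\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $0<\delta<\infty$. Then Theorem \ref{T-full} applies to $a=A_\delta(x/\e)$. Take $\e=1$. In each $F_k\subset\Omega$ we have $\dv(A\nabla u)=0$ and $u-Pu\in H_0^1(F_k)$. By the energy estimate and \eqref{ext},
\begin{equation}\label{inside}
\|\nabla u\|_{L^2(F_k)}\le C\|\nabla u\|_{L^2(\widetilde F_k\setminus F_k)},
\end{equation}
with $C$ independent of $\delta$. If $B(y,d(y)/4)$ meets $F_k$, then by \eqref{sep} the collar of $F_k$ lies in $\{z\in\Omega:|z-y|\le Cd(y),\ d(z)\ge c\,d(y)\}$. So $N(\nabla u)$ is bounded by a constant times $N(|\nabla u|_a)$, taken with a larger aperture. This proves the theorem for $0<\delta<\infty$.

Now fix $\e$ and the data. The energies $\int|\nabla u|_a^2$ are bounded uniformly in $\delta$. For \eqref{DP}, compare with an extension of $f$ supported in $\Sigma_{\kappa\e}$. For \eqref{NP}, test with $u$ and use \eqref{inside}. By \eqref{inside} again, the solutions are bounded in $H^1(\Omega)$, modulo constants in the Neumann case. As $\delta\to0$ or $\delta\to\infty$, any weak limit solves the corresponding limiting problem, whose solution is unique. The three estimates pass to the limit by weak lower semicontinuity of the $L^2$ averages and Fatou's lemma.
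\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S9}

Let $B=B(0,1/4)$. Near its north pole, $\partial B$ is a graph $x_d=\beta(x')$. Fix $\rho$ so small that, in the cylinder $\mathcal C=\{|x'|<4\rho,\ |x_d-\beta(x')|<4\rho\}$, the part below the graph lies in $B$ and the part above it lies in $\omega$. In each example we prescribe $\Omega\cap\mathcal C$ by a smooth function $\chi$ with $|\chi|<\rho$, and complete it to a bounded smooth domain whose boundary meets $\omega\setminus\overline{\mathcal C}$. We write $u_\delta$ for the solution. We use the inequality $\int_{\Sigma_t}|w|\le Ct\|N(w)\|_1$, which follows from Fubini's theorem.

In the first two examples $\chi\ge0$ and $\Omega\cap\mathcal C=\{x_d>\beta-\chi\}\cap\mathcal C$. The Lipschitz domain $V=\{|x'|<2\rho,\ 0<x_d-\beta<2\rho\}$ then lies in $\Omega\cap\omega$.

\smallskip
\emph{The Dirichlet problem.} Choose $\chi$ so that its zero set is a compact subset of $\{|x'|<\rho\}$ of measure zero and of Hausdorff dimension greater than $d-2$. Let $\Gamma=\pO\cap\partial B\cap\mathcal C$ be its lift. By Frostman's lemma, $\Gamma$ carries a probability measure $\fm$ of finite energy. Integration against $\fm$ is a bounded functional on $H^1(V)$.

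Take Lipschitz functions $0\le f_n\le1$, equal to $1$ near $\Gamma$ and supported within distance $1/n$ of $\Gamma$. Then $\|f_n\|_p\to0$. Fix $\zeta\in C_0^\infty(\mathcal C)$ equal to $1$ near $\Gamma$. For large $n$, the function $f_n-\zeta$ on $\pO$ has compact support in $B$, so it has a Lipschitz extension supported in $B$. Adding $\zeta$ to this extension gives a competitor for the energy. Hence
\[
\int_V|\nabla u_\delta|^2\le\int|\nabla\zeta|^2+C_n\delta^2 .
\]
For suitable $\delta_n\to0$, the solutions $u_n$ with data $f_n$ are therefore bounded in $H^1(V)$. They are continuous and equal $1$ on $\Gamma$. If \eqref{D} held uniformly, they would tend to $0$ in $L^1(V)$, and so weakly in $H^1(V)$. This contradicts $\int u_n\,d\fm=1$.

\smallskip
\emph{The regularity problem.} Let $\chi=|x'|^{2d}$. Take a Lipschitz function $f\ge0$ that vanishes on $\pO\cap\mathcal C\cap\{|x'|<2\rho\}$ and equals $1$ on $\pO\cap\omega$. The energies are bounded as $\delta\to0$. So along a sequence, $u_\delta\rightharpoonup u_*\ge0$ in $H^1(\Omega\cap\omega)$, and $\delta^2\nabla u_\delta\to0$ in $L^2(\Omega\cap F)$.

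The limit is harmonic. It satisfies the homogeneous Neumann condition on the bottom of $V$, because the single contact point has zero capacity. Since $\omega$ is connected and unbounded, the component of $\Omega\cap\omega$ containing $V$ reaches $\pO\cap\omega$, where $u_*=1$. By Harnack's inequality, $u_*\ge c>0$ near the north pole.

Let $I_t=\{|x'|^{2d}<t\}$. Integrating along vertical segments from $\pO$ to $\partial B$, we get for small $t$,
\[
c\,t^{\frac{d-1}{2d}}\le\lim_{\delta\to0}\int_{I_t}u_\delta(x',\beta(x'))\,dx'\le\sup_\delta\int_{\Sigma_t}|\nabla u_\delta|\le Ct\sup_\delta\|N(\nabla u_\delta)\|_1 .
\]
Letting $t\to0$ shows that the supremum is infinite.

\smallskip
\emph{The Neumann problem.} Let $\Omega\cap\mathcal C=\{x_d<\beta+\chi\}\cap\mathcal C$, where $\chi>0$ for $|x'|<\rho$ and $\chi<0$ for $|x'|>\rho$. Then $\Omega\cap\omega$ has a small component $V'=\{\beta<x_d<\beta+\chi\}$. Take $\varphi\in C_0^\infty(\mathcal C)$ equal to $1$ near $\overline{V'}$, so that $\nabla\varphi=0$ in $\Omega\setminus B$. Choose $g$ bounded, of mean zero, supported in $\pO\cap\omega$, and with $\int g\varphi=1$. Then
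\[
1=\delta^2\int_{\Omega\cap B}\nabla u_\delta\cdot\nabla\varphi\le C\delta^2\|N(\nabla u_\delta)\|_1 ,
\]
and \eqref{N} fails as $\delta\to0$. \qed

\begin{remark}\label{R-osc}
Let $1<p<d-1$. We show that $f_\e^\#$ cannot be omitted from \eqref{RL}. Let $\Omega$ be smooth with a flat piece of boundary, and let $A=I$. Given $K$, fix $\e$ so small that $\{d>K\e\}$ is nonempty. After translating $\Omega$, one ball $B_n$ of $\e F$ has its center in $\Omega$ and meets the flat piece in a disk of radius $1/n$. Put $a=\delta^2I$ in $B_n$ and $a=I$ elsewhere.

Choose $0\le f_n\le1$, equal to $1$ near this disk and supported in the concentric disk of radius $2/n$, with $\|f_n\|_{W^{1,p}(\pO)}\to0$. Then $\|N(\nabla u_0)\|_p\to0$. As $\delta\to\infty$, the solutions converge weakly in $H^1$ to a function $u_n$ that equals $1$ in $B_n\cap\Omega$ and is harmonic elsewhere. As $n\to\infty$, a subsequence of $u_n$ converges to a harmonic function outside the limiting ball. Its boundary values, away from the contact point, are $1$ on the ball and $0$ on $\pO$. By analyticity it is not constant on any open set. Hence $\|N_{\ge K\e}(\nabla u_n)\|_p$ does not tend to $0$.
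\end{remark}

\end{document}
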